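\documentclass[leqno,12pt]{amsart}

\usepackage[top=1.4in,bottom=1.3in,left=1.1in,right=1.1in]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ques}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Hopf flops of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
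Two compact hyper-K\"ahler manifolds that are isomorphic outside codimension two are deformation equivalent. We show that this fails for holomorphic symplectic manifolds without the K\"ahler hypothesis. In every complex dimension $2n\geq4$ we construct infinitely many such manifolds, with $h^{2,0}=1$ and fundamental group $\Z^3$, which are isomorphic to one another outside codimension $n$ and have pairwise different homotopy types.

They are related by a surgery that replaces a Lagrangian Hopf manifold by the dual Hopf manifold. We obtain infinitely many disjoint centers for this surgery from the Shafarevich--Tate family of a Lagrangian fibration. In dimension four the resulting manifolds realize twenty different sequences of Betti numbers and infinitely many rational cohomology rings.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Huybrechts, bimeromorphic compact irreducible hyper-K\"ahler manifolds are deformation equivalent \cite{Huy03}. An isomorphism between the complements of analytic subsets of codimension at least two in compact K\"ahler manifolds is automatically bimeromorphic \cite{Siu75}. So one cannot reach a new hyper-K\"ahler deformation class by removing such a subset and filling the hole differently. The model case is Mukai's flop of a Lagrangian projective space \cite{Muk84}. In the same spirit, Batyrev proved that birational projective manifolds with trivial canonical bundle have the same Betti numbers, whatever their fundamental group \cite{Bat99}.

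Much less is known about compact holomorphic symplectic manifolds that are not K\"ahler, and there are few ways of producing them. The standard examples are nilmanifolds and solvmanifolds, Hilbert schemes and moduli spaces of sheaves on Kodaira surfaces, and the simply connected manifolds of Guan and Bogomolov \cite{Gua95,Bog96}. R\'ios Ortiz showed that the Bogomolov--Guan manifolds are nonformal and have $b_3=3$ \cite{RO26}. Kurnosov and R\'ios Ortiz then studied their Hodge theory, and pointed out that neither a classification nor a boundedness theorem is available in this setting \cite{KRO26}. One would like to know whether these manifolds are as rigid as their K\"ahler counterparts, or whether their topology can be altered by a local operation. We show that it can.

Let $n\geq2$ and $V=\C^n$. On $V\times V^*$ we consider the symplectic form $\sum dw_k\wedge dz_k$, the symplectic automorphism $g(z,w)=(2z,w/2)$, and the $g$-invariant function $\rho=|z|\,|w|$. The Hopf manifolds $H=(V\setminus0)/\langle2\rangle$ and $H^\vee=(V^*\setminus0)/\langle2\rangle$ are diffeomorphic to $S^{2n-1}\times S^1$, and their cotangent bundles are
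\[
T^*H=\{z\neq0\}/\langle g\rangle,
\qquad
T^*H^\vee=\{w\neq0\}/\langle g\rangle .
\]
In both of them, the complement of the zero section is the symplectic manifold $\{\rho>0\}/\langle g\rangle$.

\begin{Def}\label{def:flop}
Let $X$ be a holomorphic symplectic manifold of dimension $2n$. A \emph{Hopf Lagrangian} in $X$ is the image of the zero section under a holomorphic symplectic open embedding of $\{\rho<\varepsilon\}\subset T^*H$ into $X$, for some $\varepsilon>0$. The embedding is part of the data. The \emph{Hopf flop} of $X$ is obtained by deleting the Hopf Lagrangian and gluing in $\{\rho<\varepsilon\}\subset T^*H^\vee$ along $\{0<\rho<\varepsilon\}$.
\end{Def}

A K\"ahler manifold contains no Hopf Lagrangian. Our main result is that a compact non-K\"ahler one may contain infinitely many, and that flopping them changes the topology without bound.

\begin{Thm}\label{thm:main}
For every $n\geq2$ there is a compact connected holomorphic symplectic manifold $X$ of complex dimension $2n$ which contains infinitely many pairwise disjoint Hopf Lagrangians. For a finite set $S$ of them, let $X_S$ be the simultaneous Hopf flop. Then:
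\begin{enumerate}
\item Every $X_S$ is a compact holomorphic symplectic manifold with $\pi_1(X_S)\cong\Z^3$, and its symplectic form spans $\HH^0(X_S,\Omega^2)$.
\item A single flop lowers $b_{2n-1}$ by one and $b_{2n}$ by two.
\item The order of the torsion subgroup of $\HH^{2n}(X_S,\Z)$ is unbounded as $S$ varies.
\end{enumerate}
In particular, the manifolds $X_S$ realize infinitely many homotopy types, and hence infinitely many deformation classes, although any two of them are isomorphic outside submanifolds of codimension $n$.
\end{Thm}

In dimension four we determine all the Betti numbers, and we find that the manifolds can already be told apart over $\Q$.

\begin{Thm}\label{thm:four}
For $n=2$ one can choose $X$ and a family of disjoint Hopf Lagrangians indexed by $\Z^{18}$ so that the following hold.
\begin{enumerate}
\item For a finite set $S\subset\Z^{18}$, let $r$ be the largest number of affinely independent points of $S$. Then
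\[
(b_1,b_2,b_3,b_4)(X_S)=(3,\ 23,\ 79-r,\ 116-2r).
\]
Every value $0\leq r\leq19$ occurs.
\item As $S$ runs over the triples of affinely independent points, the rings $\HH^*(X_S,\Q)$ fall into infinitely many isomorphism classes.
\end{enumerate}
\end{Thm}

The manifolds $X_S$ are not simply connected. We therefore do not settle whether compact simply connected holomorphic symplectic manifolds of a given dimension have bounded Betti numbers. Note also that the isomorphisms in Theorem~\ref{thm:main} are not bimeromorphic; see Remark~\ref{rem:meromorphic}.

\subsection{Strategy of proof}

We start from a hyper-K\"ahler manifold $Y$ of dimension $2n-2$ with a Lagrangian fibration over $\P^{n-1}$ and a section. Its Shafarevich--Tate twists form a family over $\C$, which is periodic under a subgroup $\Gamma\subset\C$ of rank at least three. Dividing by a lattice $L\subset\Gamma$ gives a compact manifold $B$ of dimension $2n-1$. The pullback $X\to B$ of the Hopf fibration $H\to\P^{n-1}$ is holomorphic symplectic, and it receives a symplectic local isomorphism from $T^*H$. The image of the zero section is a Hopf Lagrangian, and its translates under the infinite group $\Gamma/L$ are pairwise disjoint.

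As a smooth manifold, $X_S$ is the product of a circle with a circle bundle over a flop $B_S$ of $B$. The Gysin sequence reduces its middle cohomology to one symmetric bilinear form on $\HH^{2n-2}(B)$. Each flop adds a square to this form, always with the same sign. Both the growth of the torsion and the calculations in dimension four come from this formula.

\subsection{Relation with previous work}

The Hopf flop is modeled on Mukai's flop, and in our examples it covers the standard flop of \cite{Ati58} and its higher-dimensional analogue. Holomorphic surgeries of the same general kind, with no symplectic form, appear in the work of Tsuji on $S^3\times S^3$ \cite{Tsu84} and in the holomorphic wall-crossing theorem of Bosio--Meersseman \cite{BM06}. The local idea belongs to that line of work. What is new here, to our knowledge, is the existence of compact holomorphic symplectic manifolds on which such a surgery can be performed, and its effect on their topology. Mukai flops can also destroy the K\"ahler property, but the examples obtained in this way in \cite{Li26} are still deformations of hyper-K\"ahler manifolds.

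The Shafarevich--Tate family goes back to Kodaira for elliptic surfaces, and was developed in higher dimensions by Markman \cite{Mar14}, Verbitsky \cite{Ver15} and Abasheva--Rogov \cite{AR25}. We take the description of its periods from this theory. The passage from $B$ to $X$ is a holomorphic version of real symplectic constructions of Kotschick \cite{Kot06} and Mart\'inez Torres \cite{MT14}, who use circle bundles over families of K3 surfaces with linearly varying symplectic class. The paper \cite{RO26} motivated this work, but our proofs do not depend on it.

\section{Lagrangian fibrations and their periods}

Let $Y_1\to\P^1$ be a very general elliptic K3 surface with a section. Its N\'eron--Severi group is spanned by the fiber and the section, all its fibers are irreducible, and $\HH^{2,0}\oplus\HH^{0,2}$ contains no nonzero rational class. Put
\[
Y=Y_1^{[n-1]},\qquad P=\operatorname{Sym}^{n-1}\P^1\cong\P^{n-1}=(V\setminus0)/\C^\times .
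\]
The Hilbert scheme $Y$ is a projective irreducible hyper-K\"ahler manifold \cite{Bea83}. We write $\sigma$ for its symplectic form and $f:Y\to P$ for the induced Lagrangian fibration. The subschemes of the section of $Y_1$ form a holomorphic section $o:P\to Y$, and $o^*\sigma=0$.

Let $q_k$ be local coordinates on $P$, and define vector fields $v_k$ by $\iota_{v_k}\sigma=f^*dq_k$. They commute and are tangent to the compact fibers of $f$, so they are complete. For a covector $\alpha=\sum p_k\,dq_k$ at $f(y)$, let $y+\alpha$ be the image of $y$ under the time-one flow of $\sum p_kv_k$. This is a holomorphic fiberwise action of $T^*P$ on $Y$. The action map pulls $\sigma$ back to $\sigma+\sum dp_k\wedge dq_k$. Hence, whenever $y$ and $\alpha$ depend smoothly on a point of some manifold,
\begin{equation}\label{eq:action}
(y+\alpha)^*\sigma=y^*\sigma+d\alpha .
\end{equation}

Let $\Lambda$ be the sheaf of holomorphic one-forms on $P$ that act trivially. By \eqref{eq:action} it is contained in the sheaf $\Omega^1_{\mathrm{cl}}$ of closed forms. Put $U_i=\{z_i\neq0\}\subset P$. The group $\HH^1(P,\Omega^1_{\mathrm{cl}})\cong\HH^1(P,\Omega^1)$ is one-dimensional, and we identify it with $\C$ by means of the cocycle $d\log(z_i/z_j)$. The \emph{period group} of $f$ is
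\[
\Gamma=\operatorname{im}\bigl(\HH^1(P,\Lambda)\longrightarrow\C\bigr).
\]
We use the following known facts about it.

\begin{Prop}\label{prop:periods}
The group $\Gamma$ is finitely generated.
\begin{enumerate}
\item If $n=2$, then up to a nonzero scalar $\Gamma$ is the image of the transcendental lattice $T\subset\HH^2(Y,\Z)$ in $\HH^{0,2}(Y)$. Thus $\Gamma$ has rank $20$ and spans $\C$ over $\R$.
\item If $n>2$, then $\Gamma$ is dense in $\C$.
\end{enumerate}
\end{Prop}

Part (1) is the classical description of the analytic Shafarevich--Tate group of an elliptic surface \cite[Chapter~I, \S1.5]{FM94}. For finite generation and part (2), see \cite[Theorem~B and the discussion following it]{AR25}. It is shown there that the period group of a Lagrangian fibration of a projective hyper-K\"ahler manifold over projective space is dense exactly when $\HH^{2,0}\oplus\HH^{0,2}$ contains no nonzero rational class.

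In either case $\Gamma$ has rank at least three and contains a lattice $L$ of $\C$. We fix such a lattice and put $E=\C/L$.

\section{The Hopf flop}

\begin{Lem}\label{lem:flop}
The Hopf flop $X'$ of a compact connected holomorphic symplectic manifold $X$ is a compact connected holomorphic symplectic manifold. Moreover $\pi_1(X')\cong\pi_1(X)$ and $\HH^0(X',\Omega^p)\cong\HH^0(X,\Omega^p)$ for every $p$.
\end{Lem}

\begin{proof}
The gluing preserves the complex structures and the symplectic forms. The function $\min(\rho,\varepsilon/2)$, extended by the constant $\varepsilon/2$, is continuous on $X'$ and vanishes exactly on $H^\vee$. It separates the points of $H^\vee$ from the other points, so $X'$ is Hausdorff. It is compact because it is the union of $X\setminus\{\rho<\varepsilon/2\}$ and the closed disc bundle $\{\rho\leq\varepsilon/2\}\subset T^*H^\vee$. Finally, $H$ and $H^\vee$ have complex codimension $n\geq2$. Removing them affects neither the fundamental group nor, by Hartogs' theorem, the holomorphic forms.
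\end{proof}

\begin{Rem}\label{rem:meromorphic}
The isomorphism $X\setminus H\cong X'\setminus H^\vee$ does not extend meromorphically. Indeed, let $a\in V$ and $b\in V^*$ be nonzero. Modulo $g$, the point $(2^{-k}a,2^{-k}b)$ equals both $(a,4^{-k}b)$ and $(4^{-k}a,b)$. As $k\to\infty$, it converges to $[a]\in H$ in $X$ and to $[b]\in H^\vee$ in $X'$. So the boundary of the graph contains $H\times H^\vee$, which has the same dimension as the graph.
\end{Rem}

\section{A Lagrangian fibration over the Hopf manifold}

\subsection{The construction}

For $1\leq i\leq n$ put
\[
Z_i=\{(z,t,y)\in(V\setminus0)\times\C\times Y:\ z_i\neq0,\ f(y)=[z]\}.
\]
The coordinates $(z_i,t,y)$ identify $Z_i$ with $\C^\times\times\C\times f^{-1}(U_i)$, so $Z_i$ carries the symplectic form
\[
\Omega=\sigma+dt\wedge d\log z_i .
\]
Glue $Z_i$ to $Z_j$ over $U_i\cap U_j$ by
\begin{equation}\label{eq:gluing}
(z,t,y)\longmapsto\bigl(z,\ t,\ y+t\,d\log(z_i/z_j)\bigr).
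\end{equation}
These maps satisfy the cocycle condition, and they preserve $\Omega$ by \eqref{eq:action}. We obtain a connected holomorphic symplectic manifold $(Z,\Omega)$ of dimension $2n$, with a proper map
\[
(z,t):Z\longrightarrow(V\setminus0)\times\C .
\]
The group $\C^\times$ acts symplectically on $Z$ by rescaling $z$.

Let $\gamma\in\Gamma$. By definition, there are an open cover $\{W_a\}$ of $P$ with $W_a\subset U_{i(a)}$, and closed holomorphic one-forms $\beta_a$ on $W_a$, such that
\[
\beta_a-\beta_b+\gamma\,d\log(z_{i(a)}/z_{i(b)})\in\Lambda(W_a\cap W_b).
\]
This says precisely that the maps
\begin{equation}\label{eq:tau}
\tau_\gamma(z,t,y)=(z,\ t+\gamma,\ y+\beta_a),
\end{equation}
defined on $Z_{i(a)}$ over $W_a$, are compatible with \eqref{eq:gluing}. They define an automorphism of $Z$, which is symplectic by \eqref{eq:action}. Automorphisms of this form commute with each other and with $\C^\times$. Choosing them for a basis of $\Gamma$, we get an action of $\Gamma$ on $Z$ in which every element has the form \eqref{eq:tau}.

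The group $\langle2\rangle\times L$ acts freely, properly and cocompactly on $(V\setminus0)\times\C$, and therefore on $Z$. Hence
\[
X=Z/(\langle2\rangle\times L)
\]
is a compact holomorphic symplectic manifold. The coordinate $t$ induces a submersion $X\to E$, and the coordinate $z$ induces a Lagrangian fibration $X\to H$.

\begin{Prop}\label{prop:hopf}
For every $\gamma\in\Gamma$ there is a Hopf Lagrangian $H_\gamma\subset X$ which is a section of $X\to H$ and lies in the fiber of $X\to E$ over $\gamma\bmod L$. In particular, $X$ contains infinitely many pairwise disjoint Hopf Lagrangians.
\end{Prop}

\begin{proof}
Let $(z,w)\in V\times V^*$ with $z_i\neq0$, and put $t=\sum w_kz_k$. The covector
\[
\alpha_i=\sum w_k\,dz_k-t\,d\log z_i
\]
vanishes on the Euler vector field, so it is a covector of $P$ at $[z]$. Send $(z,w)$ to the point $(z,t,o([z])+\alpha_i)$ of $Z_i$. Since $\alpha_j=\alpha_i+t\,d\log(z_i/z_j)$, this defines a holomorphic map
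\[
e:(V\setminus0)\times V^*\longrightarrow Z .
\]
It is equivariant when $c\in\C^\times$ acts on the source by $(cz,c^{-1}w)$. By \eqref{eq:action},
\[
e^*\Omega=d\alpha_i+d(t\,d\log z_i)=\sum dw_k\wedge dz_k .
\]
So $e$ induces a symplectic local isomorphism $T^*H\to X$ over $H$. It is injective on the compact zero section, and hence on $\{\rho<\varepsilon\}$ for small $\varepsilon$. The image of the zero section is a Hopf Lagrangian $H_0$ on which $t=0$. We put $H_\gamma=\tau_\gamma(H_0)$. The last assertion holds because $\Gamma/L$ is infinite.
\end{proof}

From now on, $S$ is a finite subset of $\Gamma$ whose elements are distinct modulo $L$. We let $X_S$ be the flop of $X$ along the $H_\gamma$ with $\gamma\in S$, taking $\varepsilon$ so small that their neighborhoods are disjoint.

\subsection{Circle bundles}

Put $\widetilde B=Z/\C^\times$ and $B=\widetilde B/L$. The coordinate $t$ makes $\widetilde B$ a smooth proper family over $\C$ with central fiber $Y$; this is the Shafarevich--Tate family of $f$. The principal $\C^\times$-bundle $Z/L\to B$ is pulled back from $V\setminus0\to P$. We write $h$ for the pullback of the hyperplane class of $P$, on $B$ as well as on $Y$. The image of $H_\gamma$ in $B$ is a projective space $C_\gamma\cong\P^{n-1}$, and $\int_{C_\gamma}h^{n-1}=1$.

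The map $e$ and the gluing of Definition~\ref{def:flop} are $\C^\times$-equivariant. We can therefore perform the flop on $Z/L$, replacing $\{z\neq0,\ \rho<\varepsilon\}$ by $\{w\neq0,\ \rho<\varepsilon\}$ for each $\gamma\in S$. The result is a principal $\C^\times$-bundle $\widehat X_S\to B_S$ with $X_S=\widehat X_S/\langle2\rangle$. The compact complex manifold $B_S$ is obtained from $B$ by replacing each $C_\gamma$ with the dual projective space. Consequently there is a diffeomorphism
\begin{equation}\label{eq:product}
X_S\cong M_S\times S^1,\qquad M_S=\widehat X_S/\R_{>0},
\end{equation}
and $p:M_S\to B_S$ is a circle bundle. We write $M=M_\emptyset$.

The preimage $\Sigma_\gamma\subset M$ of $C_\gamma$ is a sphere of dimension $2n-1$. Normalizing $|z|=1$ on one side and $|w|=1$ on the other shows that $M_S$ is obtained from $M$ by ordinary surgery on the spheres $\Sigma_\gamma$.

The $C_\gamma$ and their replacements have real codimension $2n$. Restriction to the common complement therefore gives identifications
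\begin{equation}\label{eq:identify}
\HH^j(B_S,\Z)=\HH^j(B,\Z)\qquad(j\leq2n-2).
\end{equation}
With a suitable orientation of the circle, the Euler class of $M_S\to B_S$ is $h$.

\begin{Lem}\label{lem:monodromy}
There is a diffeomorphism $\widetilde B\cong\C\times Y$ over $\C\times P$, equal to the identity on the central fiber, under which $\tau_\gamma(t,y)=(t+\gamma,\phi_\gamma(y))$. The diffeomorphism $\phi_\gamma$ acts trivially on the sheaves $R^jf_*\Q$, and hence unipotently on $\HH^*(Y,\Q)$. Moreover
\[
\phi_\gamma^*\sigma=\sigma+\gamma\,f^*\partial\bar\partial\log|z|^2 .
\]
\end{Lem}

\begin{proof}
The form $\mu_i=d\log z_i-\partial\log|z|^2$ is a smooth $(1,0)$-form on $U_i$. The maps $(t,y)\mapsto(t,y+t\mu_i)$ are compatible with \eqref{eq:gluing} and define the diffeomorphism. By \eqref{eq:tau}, over $W_a$ we have
\[
\phi_\gamma(y)=y+\beta_a+\gamma\mu_{i(a)} .
\]
Scaling this one-form down to zero gives a fiber-preserving isotopy from $\phi_\gamma$ to the identity over $W_a$. So $\phi_\gamma$ acts trivially on $R^jf_*\Q$, and therefore on the graded pieces of the Leray filtration. The last formula follows from \eqref{eq:action}.
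\end{proof}

\subsection{The fundamental group and holomorphic two-forms}

\begin{Prop}\label{prop:basic}
One has $\pi_1(X)\cong\Z^3$ and $\HH^0(X,\Omega^2)=\C\,\Omega$.
\end{Prop}

\begin{proof}
Since $Y$ is simply connected, $\pi_1(B)=L$. A fiber of $M\to B$ lies in the sphere $\Sigma_0$, so it is null-homotopic. Thus $\pi_1(M)=L$, and $\pi_1(X)\cong\Z^3$ by \eqref{eq:product}.

Let $X_t$ and $Y_t$ be the fibers of $X$ and $B$ over $t\in E$. Then $X_t\to Y_t$ is a principal bundle under the elliptic curve $F=\C^\times/\langle2\rangle$. Let $v$ be a vector field generating the action. Holomorphic forms on $X_t$ are $F$-invariant, because $F$ has no nontrivial finite-dimensional holomorphic representation.

If $\alpha$ is a holomorphic one-form on $X_0$, then $\alpha(v)$ is constant. This constant is zero, since $v$ is tangent to $H_0$ and a Hopf manifold has no nonzero holomorphic one-forms. So $\alpha$ descends to $Y$, and it vanishes. By semicontinuity, $\HH^0(X_t,\Omega^1)=0$ and $h^{2,0}(Y_t)\leq1$ for all small $t$.

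Now let $\omega$ be a holomorphic two-form on $X$, and let $t$ be small. The contraction of $\omega|_{X_t}$ with $v$ vanishes, so $\omega|_{X_t}$ descends to $Y_t$. The same holds for $\Omega|_{X_t}$, which is nonzero. Hence $\omega|_{X_t}=c(t)\,\Omega|_{X_t}$ for some number $c(t)$. Along $X_t$, the difference $\omega-c(t)\Omega$ is a section of $dt\wedge\Omega^1_{X_t}$, so it is zero. Then $c(t)$ is the value of the global holomorphic function $\omega\wedge\Omega^{n-1}/\Omega^n$, which is a constant $c$. Thus $\omega=c\,\Omega$ on an open set, and therefore everywhere.
\end{proof}

\section{Unbounded torsion in every dimension}

Let $A$ be the quotient of $\HH^{2n-2}(B,\Z)$ by its torsion, and let $A^*=\Hom(A,\Z)$. Using \eqref{eq:identify}, define for $x,y\in A$
\[
Q_S(x,y)=\int_{B_S}h\,x\,y,\qquad c_\gamma(x)=\int_{C_\gamma}x .
\]
We first compute $Q_S$, and then estimate its cokernel.

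\subsection*{Step 1: the effect of a flop}

\begin{Lem}\label{lem:form}
There is a sign $\kappa=\pm1$, independent of $S$, such that
\[
Q_S(x,y)=Q_\emptyset(x,y)+\kappa\sum_{\gamma\in S}c_\gamma(x)\,c_\gamma(y).
\]
\end{Lem}

\begin{proof}
Choose connections on $M\to B$ and $M_S\to B_S$ that agree outside the regions $\{\rho<\varepsilon/4\}$. Let $\omega_+$ and $\omega_-$ be their curvature forms, normalized to represent $h$. For $\gamma\in S$, let $N_+\subset B$ and $N_-\subset B_S$ be the corresponding regions $\{\rho\leq\varepsilon/2\}$.

A neighborhood of $N_+$ retracts onto $C_\gamma$. So $x$ is represented by a closed form equal to $c_\gamma(x)\,\omega_+^{n-1}$ on each $N_+$. Replacing this by $c_\gamma(x)\,\omega_-^{n-1}$ on $N_-$ gives a closed form on $B_S$. It represents $x$ under \eqref{eq:identify}, because it is unchanged outside the regions $\{\rho<\varepsilon/4\}$. Doing the same for $y$, we obtain the stated formula, with the coefficient of the term $\gamma$ equal to
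\[
\kappa=\int_{N_-}\omega_-^{2n-1}-\int_{N_+}\omega_+^{2n-1}.
\]
This is the top power of the Euler class of a circle bundle over the closed manifold obtained by gluing $N_-$ to $-N_+$ along the boundary. It is the same bundle for every $\gamma$. Its total space is
\[
\bigl\{(z,w):\max(|z|,|w|)=\sqrt{\varepsilon/2}\,\bigr\},
\]
a sphere of dimension $4n-1$. The Gysin sequence then gives $\kappa=\pm1$.
\end{proof}

\subsection*{Step 2: adding squares to a quadratic form}

\begin{Lem}\label{lem:algebra}
Let $A$ be a free abelian group of finite rank, $Q$ an integral symmetric bilinear form on $A$, and $\kappa=\pm1$. Let $c_0,c_1,\ldots\in A^*$ be such that $j\mapsto c_j(x)$ is a polynomial for every $x\in A$. Suppose that $c_0(x_*)\neq0$ for some $x_*$ in the radical of $Q$. Put
\[
Q_k=Q+\kappa\sum_{j=0}^kc_j\otimes c_j .
\]
Then for large $k$ the class of $c_0$ in the cokernel of $Q_k:A\to A^*$ has finite order, and this order tends to infinity with $k$.
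\end{Lem}

\begin{proof}
Let $K\subset A_\Q$ be the common kernel of the $c_j$, and put
\[
A_1=\{x\in A_\Q:Q(x,K)=0\},\qquad \bar A_1=A_1/(A_1\cap K)\subset A_\Q/K .
\]
The form $Q$ and the functionals $c_j$ descend to $\bar A_1$. Fix a norm on $(A_\Q/K)\otimes\R$. For a nonzero vector $x$ of this space, $c_j(x)$ is a nonzero polynomial in $j$. So $\sum_{j\leq k}c_j(x)^2$ increases to infinity, and by compactness it does so uniformly on the unit sphere. Therefore
\[
\kappa\,Q_k(x,x)\geq m_k\|x\|^2\quad\text{on }\bar A_1,\qquad\text{with } m_k\to\infty .
\]
For large $k$ there is thus a unique $\bar x_k\in\bar A_1$ such that $Q_k(\bar x_k,\cdot)=c_0$ on $\bar A_1$. The inequality $m_k\|\bar x_k\|^2\leq|c_0(\bar x_k)|$ shows that $\|\bar x_k\|\to0$. Also $\bar x_k\neq0$, because $x_*\in A_1$ and $c_0(x_*)\neq0$.

Lift $\bar x_k$ to $x_k\in A_1$. The functional $c_0-Q_k(x_k,\cdot)$ vanishes on $A_1$, so it equals $Q(y,\cdot)=Q_k(y,\cdot)$ for some $y\in K$. Hence $c_0\in Q_k(A_\Q)$, and $c_0$ has finite order $d_k$ in the cokernel.

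Write $d_kc_0=Q_k(x,\cdot)$ with $x\in A$. Evaluating on $K$ shows that $x\in A_1$, and the image of $x$ in $\bar A_1$ must then be $d_k\bar x_k$. So $d_k\bar x_k$ is a nonzero vector in the image of $A$ in $A_\Q/K$, which is a fixed lattice. Its norm is bounded below, and hence $d_k\to\infty$.
\end{proof}

\subsection*{Step 3: proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Hopf Lagrangians are those of Proposition~\ref{prop:hopf}. Since $\Gamma$ has rank at least three, there is $\gamma\in\Gamma$ of infinite order modulo $L$. We take one Hopf Lagrangian for each class in $\Gamma/L$, choosing representatives that include all multiples of $\gamma$.

Part (1) follows from Lemma~\ref{lem:flop} and Proposition~\ref{prop:basic}.

For part (2), let $M'$ be the result of surgery on one of the spheres, say $\Sigma$. It is a section of the map $z/|z|:M\to S^{2n-1}$, so its rational homology class is nonzero. In the exact sequence
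\[
\HH_{2n}(M,\Q)\longrightarrow\Q\longrightarrow\HH_{2n-1}(M\setminus\Sigma,\Q)\longrightarrow\HH_{2n-1}(M,\Q)\longrightarrow0,
\]
the first map is intersection with $\Sigma$, which is onto by Poincar\'e duality. So $M\setminus\Sigma$ and $M$ have the same rational homology up to degree $2n-1$. Up to homotopy, $M'$ is obtained from $M\setminus\Sigma$ by attaching a $2n$-cell along a parallel copy of $\Sigma$, and then a cell of dimension $4n-1$. Thus $b_{2n-1}$ drops by one and the lower Betti numbers are unchanged. By duality, $b_{2n}$ drops by one as well. The claim now follows from \eqref{eq:product}.

For part (3), let $S_k=\{0,\gamma,\ldots,k\gamma\}$. By Lemma~\ref{lem:monodromy}, the class of $C_{j\gamma}$ is the image of $(\phi_\gamma)_*^j[o(P)]\in\HH_{2n-2}(Y,\Q)$. As $\phi_\gamma$ is unipotent, $c_{j\gamma}(x)$ is a polynomial in $j$. The class $x_*=h^{n-1}$ satisfies $c_0(x_*)=1$, and it lies in the radical of $Q_\emptyset$ because $h^n=0$ on $B$. By Lemmas~\ref{lem:form} and~\ref{lem:algebra}, for large $k$ the cokernel of $Q_{S_k}$ contains an element of finite order $d_k$, with $d_k\to\infty$.

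By Poincar\'e duality on $B_{S_k}$, the group
\[
G_k=\HH^{2n}(B_{S_k},\Z)\big/\,h\cdot\HH^{2n-2}(B_{S_k},\Z)
\]
maps onto this cokernel with finite kernel. So $G_k$ contains an element of finite order at least $d_k$. The Gysin sequence embeds $G_k$ in $\HH^{2n}(M_{S_k},\Z)$, which is a direct summand of $\HH^{2n}(X_{S_k},\Z)$.

Deformation equivalent compact complex manifolds are diffeomorphic by Ehresmann's theorem, which gives the final assertion.
\end{proof}

\section{The fourfolds}

In this section $n=2$, so $Y$ is an elliptic K3 surface and $h$ is the class of its fiber. Cohomology has rational coefficients. We identify $\HH_2(Y)$ with $\HH^2(Y)$, and write $x\cdot y$ for the intersection form and $o$ for the class of the section. Thus $\HH^2(Y)$ is the orthogonal sum of $\Q h\oplus\Q o$ and $T_\Q$, and $T_\Q$ is nondegenerate of dimension $20$.

\subsection{The monodromy}

\begin{Lem}\label{lem:eichler}
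There is an injective homomorphism $\lambda:\Gamma\to T_\Q$, whose image spans $T_\Q$, such that
\[
\phi_\gamma(h)=h,\qquad
\phi_\gamma(o)\equiv o+\lambda(\gamma)\pmod{\Q h},\qquad
\phi_\gamma(x)=x-(x\cdot\lambda(\gamma))\,h\quad(x\in T_\Q).
\]
\end{Lem}

\begin{proof}
The fibers of $f$ are irreducible, so the Leray filtration is $\Q h\subset h^\perp\subset\HH^2(Y)$, with $h^\perp=\Q h\oplus T_\Q$. By Lemma~\ref{lem:monodromy}, $\phi_\gamma$ is an isometry acting trivially on the graded pieces. Let $\lambda(\gamma)$ be the component of $\phi_\gamma(o)-o$ in $T_\Q$. It is additive in $\gamma$. The formula for $\phi_\gamma(x)$ follows from $\phi_\gamma(x)\cdot\phi_\gamma(o)=0$.

The last formula of Lemma~\ref{lem:monodromy} gives
\[
[\sigma]\cdot\lambda(\gamma)=\int_o\phi_\gamma^*\sigma=\gamma\int_{\P^1}\partial\bar\partial\log|z|^2,
\]
and the integral on the right is nonzero. So $\lambda$ is injective. Its image spans $T_\Q$ because $\Gamma$ has rank $20$.
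\end{proof}

We now choose the lattice $L$ so that the plane $\Pi=\lambda(L)_\Q$ is nondegenerate. This is possible: nondegeneracy, and the requirement that $L$ span $\C$ over $\R$, are nonempty Zariski open conditions on a plane in $T_\R$, and rational planes are dense. Put
\[
N=\Pi^\perp\subset T_\Q,\qquad\Gamma_0=\lambda^{-1}(N)\cong\Z^{18}.
\]
Since $\Gamma_0\cap L=0$, the Hopf Lagrangians $H_\gamma$ with $\gamma\in\Gamma_0$ are pairwise disjoint. This is the family in Theorem~\ref{thm:four}, and from now on $S\subset\Gamma_0$.

By Lemma~\ref{lem:eichler}, the space of $L$-invariants is $\Q h\oplus N$ in $\HH^2(Y)$, and it is $T_\Q$ in $\HH^2(Y)/\Q h$. A fiber $M_t$ of $M\to E$ is the circle bundle over $Y$ with Euler class $h$, so $\HH^1(M_t)=0$ and $\HH^2(M_t)=\HH^2(Y)/\Q h$. Let $\delta$ be the pullback of the class of a point of $E$. The Leray spectral sequences over $E$ give $\HH^1(M)=\HH^1(B)=\HH^1(E)$ and exact sequences
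\begin{gather}
0\longrightarrow\Q\delta\longrightarrow\HH^2(B)\longrightarrow\Q h\oplus N\longrightarrow0,\label{eq:H2B}\\
0\longrightarrow\Q\delta\longrightarrow\HH^2(M)\xrightarrow{\ \res\ }T_\Q\longrightarrow0,\label{eq:H2M}
\end{gather}
in which the surjections are restriction to a fiber. Thus $b_2(B)=20$ and $b_2(M)=21$.

\subsection{The Betti numbers}

\begin{Lem}\label{lem:zero}
The form $Q_\emptyset$ vanishes identically.
\end{Lem}

\begin{proof}
Let $b\in\P^1$ be a regular value of $f$, and let $D\subset B$ be the fiber of $B\to\P^1$ over $b$. Then $Q_\emptyset(x,y)=\int_Dxy$. The surface $D$ is a bundle over $E$ whose fiber is the elliptic curve $J=f^{-1}(b)$, and $L$ acts on $J$ by translations.

Let $x\in\HH^2(B)$. By \eqref{eq:H2B} it has degree zero on $J$. So $x|_D$ has a well-defined component in the middle piece $\HH^1(E)\otimes\HH^1(J)$ of the Leray filtration of $\HH^2(D)$. This component is invariant under the monodromy obtained by moving $b$. But $\HH^1(J)$ has no nonzero invariants, since these would come from $\HH^1(Y)=0$. Hence $x|_D$ is pulled back from $\HH^2(E)$, and the product of two such classes is zero.
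\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}\,(1)]
If $x\in\HH^2(B)$ restricts to $ah+\nu$ on a fiber, with $\nu\in N$, then Lemma~\ref{lem:eichler} gives
\begin{equation}\label{eq:affine}
c_\gamma(x)=a+\nu\cdot\lambda(\gamma).
\end{equation}
Since $N$ is nondegenerate, every rational affine function on $\Gamma_0$ arises in this way. By Lemmas~\ref{lem:form} and~\ref{lem:zero}, the form $\kappa Q_S$ is a sum of squares, and its radical is
\[
K_S=\{x\in\HH^2(B):c_\gamma(x)=0\text{ for all }\gamma\in S\}.
\]
This space has dimension $20-r$, and it is the kernel of $h:\HH^2(B_S)\to\HH^4(B_S)$.

By \eqref{eq:identify}, $b_1(B_S)=2$ and $b_2(B_S)=20$. The Euler characteristic of $B_S$ equals that of $B$, which is zero. Hence $b_3(B_S)=38$.

Surgery on $3$-spheres in a $7$-manifold does not change $b_1$ or $b_2$, so $b_1(M_S)=2$ and $b_2(M_S)=21$. Counting dimensions in the Gysin sequence
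\[
0\longrightarrow\HH^2(B_S)/\Q h\longrightarrow\HH^2(M_S)\xrightarrow{\ p_*\ }\HH^1(B_S)\xrightarrow{\ h\ }\HH^3(B_S)\longrightarrow\HH^3(M_S)\longrightarrow K_S\longrightarrow0
\]
shows that $p_*$ is onto, so the map labeled $h$ is zero. Therefore $b_3(M_S)=38+(20-r)=58-r$, and $b_4(M_S)=b_3(M_S)$ by duality. The Betti numbers of $X_S$ follow from \eqref{eq:product}.
\end{proof}

\subsection{The rational cohomology ring}

Let $s$ generate $\HH^1(S^1,\Z)$. Every class in $\HH^2(X_S)$ is uniquely of the form $u+s\eta$, with $u\in\HH^2(M_S)$ and $\eta\in\HH^1(E)$. Classes of degree one or two on $M$ are represented by forms vanishing near the spheres $\Sigma_\gamma$. This identifies $\HH^j(M)$ with $\HH^j(M_S)$ for $j=1,2$. The identification respects integrals of products, and also restriction to a fiber $M_t$ that avoids the surgeries.

\begin{Lem}\label{lem:quartic}
With a fixed overall sign,
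\[
\int_{X_S}(u+s\eta)^4=\pm12\,q_1q_2,
\qquad\text{where}\quad
q_1=\res(u)\cdot\res(u),\quad q_2=\int_Ep_*u\wedge\eta .
\]
The quadratic forms $q_1$ and $q_2$ on $\HH^2(X_S)$ have ranks $20$ and $4$.
\end{Lem}

\begin{proof}
The left side is $\pm4\int_Mu^3\eta$. Let $\theta$ be a connection form on $M\to B$ with integral one along the fibers. Represent $u$ by a closed circle-invariant form $\omega+\theta\wedge\zeta$, where $\omega$ and $\zeta$ are forms on $B$. Then $\zeta$ is closed and represents $p_*u$. After adding an exact form, we may assume that $\zeta$, like $\eta$, is pulled back from a constant form on $E$. Since $\omega^3\wedge\eta=0$ on the real $6$-manifold $B$,
\[
\int_Mu^3\eta=\pm3\int_B\omega^2\wedge\zeta\wedge\eta=\pm3\int_E\Bigl(\int_{Y_t}\omega^2\Bigr)\zeta\wedge\eta .
\]
The restriction of $\omega$ to $Y_t$ is closed, and its class is $\res(u)$ plus a multiple of $h$. So the inner integral is $\res(u)\cdot\res(u)$. The ranks are as stated because $\res$ and $p_*$ are surjective.
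\end{proof}

The product of three independent classes in $\HH^1(X_S)$ is a nonzero multiple of $\delta s$. Hence the subspace
\[
W_S=\{x\in\HH^2(X_S):\delta s\,x=0\}
\]
depends only on the cohomology ring. Let $D_S\subset N$ be the span of the differences $\lambda(\gamma)-\lambda(\gamma')$ with $\gamma,\gamma'\in S$.

\begin{Lem}\label{lem:kernel}
A class $u+s\eta$ lies in $W_S$ if and only if $\res(u)\in\Pi\oplus D_S$.
\end{Lem}

\begin{proof}
The condition is that $\delta u=0$ in $\HH^4(M_S)$. Let $i:Y_t\to B_S$ be a fiber that avoids the surgeries, and put $x=\res(u)\in T_\Q$. Since $\delta$ is Poincar\'e dual to $M_t$, we have $\delta u=\pm p^*i_*x$. By the Gysin sequence, this vanishes if and only if $i_*x\in h\cdot\HH^2(B_S)$. Under Poincar\'e duality, $h\cdot\HH^2(B_S)$ is the annihilator of $K_S$. So the condition is that $x$ be orthogonal to the restriction $ah+\nu$ of every class in $K_S$.

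By \eqref{eq:affine}, the vectors $\nu$ that occur are those of $N\cap D_S^\perp$. The orthogonal complement of this space in $T_\Q$ is $\Pi\oplus D_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}\,(2)]
Quadratic forms of rank at least three are irreducible polynomials, and $q_1$ and $q_2$ have different ranks. By Lemma~\ref{lem:quartic} and unique factorization, the graded ring $\HH^*(X_S,\Q)$ determines $q_1$ up to a nonzero rational factor. It also determines $W_S$.

Let $S=\{0,\gamma_1,\gamma_2\}$, where $a=\lambda(\gamma_1)$ and $b=\lambda(\gamma_2)$ are orthogonal and nonisotropic. By Lemma~\ref{lem:kernel}, the quotient of $(W_S,q_1)$ by its radical is the four-dimensional quadratic space $\Pi\oplus\Q a\oplus\Q b$. Its discriminant is
\[
\operatorname{disc}(\Pi)\,(a\cdot a)\,(b\cdot b)\in\Q^\times/(\Q^\times)^2 .
\]
In even dimension the discriminant does not change when the form is rescaled, so this is an invariant of the ring.

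Fix $a$. Its orthogonal complement in $N$ is nondegenerate of dimension $17$. By the Hasse--Minkowski theorem, it represents all positive or all negative rational numbers. Every vector of $N$ has a nonzero multiple in $\lambda(\Gamma_0)$. We can therefore choose $\gamma_2$ so that $b\cdot b$ takes infinitely many values modulo squares.
\end{proof}

\section{Further directions}

In our examples, the Hopf Lagrangians are kept apart by the map to the elliptic curve $E$. The same map makes the fundamental group infinite. The flop itself is local and preserves the fundamental group, so it could equally be applied to a simply connected manifold.

\begin{Ques}
Is there a compact simply connected holomorphic symplectic manifold containing a Hopf Lagrangian? Can it be a deformation of a Bogomolov--Guan manifold?
\end{Ques}

In Theorem~\ref{thm:four} the Betti numbers decrease as more surfaces are flopped, and they stabilize once $S$ spans the affine space. A flop can also increase them, since the operation is reversible.

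\begin{Ques}
Are the Betti numbers of compact holomorphic symplectic fourfolds bounded? Are they bounded within each class of manifolds connected by deformations and Hopf flops?
\end{Ques}

\end{document}
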